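\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A short proof of the Whitney and Nash theorems for valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faifman and Hofst\"atter proved that a smooth family of $j$-homogeneous valuations on the $r$-dimensional subspaces of $\R^n$, agreeing on intersections, comes from a smooth valuation on $\R^n$ whenever $r\geq j+2$. We give a short proof that does without the Alesker--Fourier transform, the Rumin differential and representation theory. Smooth valuations are parametrized by arbitrary homogeneous double forms, in such a way that restricting the valuation means restricting the form. The theorem then follows from the parallelogram law and the vanishing of $H^j(S^{n-1})$. Together with an explicit quadratic embedding, the same parametrization yields their Nash-type theorem for valuations on compact manifolds.
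\end{abstract}

\maketitle

\section{Introduction and results}

A valuation is a finitely additive functional on the convex bodies of a vector space $V$. It is called smooth if it is obtained by integrating differential forms over the body and over its normal cycle. We write $\Val_j^\infty(V)$ for the space of smooth, translation-invariant, $j$-homogeneous valuations, and $\Gr_r(V)$ for the grassmannian of $r$-dimensional subspaces.

By theorems of Klain \cite{Klain} and Schneider \cite{Schneider96}, an element of $\Val_j^\infty(V)$ is determined by its restrictions to the subspaces of dimension $j+1$. Faifman and Hofst\"atter \cite{FH} found the corresponding existence theorem, which is of Whitney type. Our main purpose is to give a simpler proof of it.

\begin{MainTheorem}[\cite{FH}]\label{thm:whitney}
Let $j+2\leq r\leq n$, and let $\phi_E\in\Val_j^\infty(E)$ depend smoothly on $E\in\Gr_r(\R^n)$. If $\phi_E|_{E\cap E'}=\phi_{E'}|_{E\cap E'}$ for all $E,E'$, then there is $\phi\in\Val_j^\infty(\R^n)$ with $\phi|_E=\phi_E$ for all $E$.
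\end{MainTheorem}

The method also shortens the proof of the other theorem named in the title of \cite{FH}. For a manifold $M$, let $\cV^\infty(M)$ be the space of smooth valuations, $\cW_1^\infty(M)$ the subspace of those that vanish on points, and $\chi$ the Euler characteristic.

\begin{MainTheorem}[\cite{FH}]\label{thm:nash}
Every compact smooth manifold $M$ has an embedding $e:M\hookrightarrow\R^N$ for which $e^*\Val^\infty(\R^N)=\cW_1^\infty(M)\oplus\Span\{\chi\}$.
\end{MainTheorem}

As in \cite{FH}, it is deduced from an extension theorem. Let $S(E)$ denote the unit sphere of $E$. A compact submanifold $Z\subset\Gr_r(\R^n)$ is \emph{perfectly self-avoiding} if $(E,x)\mapsto x$ embeds the bundle $\{(E,x):E\in Z,\ x\in S(E)\}$ in $S^{n-1}$.

\begin{MainTheorem}[\cite{FH}]\label{thm:submanifold}
Let $1\leq j\leq r<n$, and let $Z\subset\Gr_r(\R^n)$ be a perfectly self-avoiding compact submanifold. If $\phi_E\in\Val_j^\infty(E)$ depends smoothly on $E\in Z$, then there is $\phi\in\Val_j^\infty(\R^n)$ with $\phi|_E=\phi_E$ for all $E\in Z$.
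\end{MainTheorem}

The results of \cite{FH} on Crofton formulas and on finite arrangements are not discussed here.

The proof of Theorem~\ref{thm:whitney} in \cite{FH} applies the Alesker--Fourier transform \cite{AleskerFourier} and describes the transformed valuations by the theorem of Bernig and Br\"ocker \cite{BB}, which rests on the Rumin differential. The resulting quadratic forms are glued one dimension at a time, using the $\GL(V)$-module structure of $\mathrm{Sym}^2\wedge^kV^*$ and an extension result of Wannerer \cite{Wannerer}. A further computation produces a closed form. A second proof in \cite{FH}, by representation theory, covers even valuations. We know of no other proof.

We keep the plan of \cite{FH}, which is to encode a valuation by a field of quadratic forms and to glue these pointwise, but we use none of the tools just listed. Several of our ingredients have earlier sources. Faifman and Wannerer \cite{FW} derived the Alesker--Fourier transform from the ordinary Fourier transform of the Bernig--Br\"ocker current. We also use the ordinary transform, but apply it to an arbitrary representing form, so that there are no constraints to verify. The description of valuations through the Hessian of the support function and the notion of a strong form of bidegree $(p,p)$, with Lemma~\ref{lem:strong}(i) in that case, appear in Berndtsson's work \cite{Berndtsson}. Quadratic expressions in minors play a related role in that of Knoerr \cite{Knoerr}. Lemma~\ref{lem:quadratic}, which replaces Wannerer's result, combines the argument of Jordan and von Neumann \cite{JvN} with Cayley's $\Omega$-process \cite{Weyl}. Graphs of quadratic maps were used to separate tangent spaces by Ghomi and Tabachnikov \cite{GT} and by Harrison \cite{Harrison}.

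\subsection*{Proof ideas and organization of the article}
Section~\ref{sec:background} contains a lemma on double forms and lists the results we quote. In Section~\ref{sec:potentials} we attach a valuation $\phi_B$ to every double form $B$ of bidegree $(j,j)$ on $V\setminus\{0\}$ that is homogeneous of degree $-j$. All of $\Val_j^\infty(V)$ arises in this way, and $\phi_B|_E=\phi_{B|_E}$ by the Fourier slice theorem. An explicit second order operator applied to $B$ then identifies $\Val_j^\infty(V)$ with a space $\cQ(V)$ of closed double forms.

Theorem~\ref{thm:whitney}, proved in Section~\ref{sec:full}, holds because every condition for membership in $\cQ(V)$ can be tested on $j+2$ vectors at a time. In particular no induction on $r$ is needed, and the glued form is closed from the start. Theorems~\ref{thm:nash} and~\ref{thm:submanifold} are proved in Section~\ref{sec:nash}, and use only Sections~\ref{sec:val} and~\ref{sec:restriction}.

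\section{Background and preparations}\label{sec:background}

Throughout, $V\cong V^*$ is a Euclidean space of dimension $n$ with orthonormal basis $e_1,\dots,e_n$. Forms and valuations may take complex values; the real case follows by taking real parts. For $j=0$ the valuations in Theorem~\ref{thm:whitney} are constants and there is nothing to prove, so we fix $j\geq1$.

\subsection{Double forms}
A \emph{double form} of bidegree $(p,q)$ is an element $\omega$ of $\wedge^pV^*\otimes\wedge^qV^*\otimes\C$. Its values are written $\omega(u_1,\dots,u_p;v_1,\dots,v_q)$. For $p\geq q$, we call $\omega$ \emph{strong} if it is a linear combination of forms
\begin{equation}\label{eq:generators}
(\alpha_1\wedge\dots\wedge\alpha_p)\otimes(\alpha_1\wedge\dots\wedge\alpha_q),\qquad \alpha_1,\dots,\alpha_p\in V^*.
\end{equation}
The restriction of a strong form to a subspace is strong, and strong forms of bidegree $(p,p)$ are symmetric in the two factors.

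A smooth field of double forms on $V\setminus\{0\}$ can be viewed as a vector-valued differential form in either factor. Let $d$ and $d'$ be the exterior derivatives in the first and second factor, and let $i$ and $i'$ be the corresponding contractions with the Euler field $x$. Then $dd'=d'd$ and $ii'=i'i$, and all four operators commute with restriction to linear subspaces.

\begin{Lemma}\label{lem:strong}\leavevmode
\begin{enumerate}
\item[(i)] A strong form $\omega$ is determined by the values $\omega(u_1,\dots,u_p;u_1,\dots,u_q)$, where $u_1,\dots,u_p\in V$.
\item[(ii)] If $\omega$ is a field of strong forms of bidegree $(p,p)$, then $d\omega$, $i'\omega$, $dd'\omega$ and $ii'\omega$ are strong, and $di'\omega=i'd\omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If these values vanish, then the real and imaginary parts of $\omega$ lie in the span of the forms \eqref{eq:generators} and are orthogonal to all of them.

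(ii) By linearity, let $\omega=f\,\alpha\otimes\alpha$, where $f$ is a real function and $\alpha=\alpha_1\wedge\dots\wedge\alpha_p$ is constant. Then $d\omega=(df\wedge\alpha)\otimes\alpha$ is strong. Diagonalizing the Hessian of $f$ at a point as $\sum\lambda_a\beta_a\otimes\beta_a$ gives $dd'\omega=\sum\lambda_a(\beta_a\wedge\alpha)\otimes(\beta_a\wedge\alpha)$ there. At a given $x$ we may refactor $\alpha$ so that $\alpha_1,\dots,\alpha_{p-1}$ vanish on $x$. Then $\iota_x\alpha$ is a multiple of $\alpha_1\wedge\dots\wedge\alpha_{p-1}$, so $i'\omega$ and $ii'\omega$ are strong. Finally, $di'\omega-i'd\omega=f\,d(\alpha\otimes\iota_x\alpha)$. This vanishes, because the coefficients of $\iota_x\alpha$ are linear combinations of the functions $\alpha_k(x)$, and $\alpha_k\wedge\alpha=0$.
\end{proof}

\subsection{Valuations}\label{sec:val}
We quote the following standard facts. Only the first three concern Theorem~\ref{thm:whitney}.

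\smallskip
(V1) \emph{Smooth valuations} (see \cite{AleskerI}; this is taken as the definition in \cite{FW}). For $j<n$, the space $\Val_j^\infty(V)$ consists of the valuations $K\mapsto\int_{\nc(K)}\omega$, where $\nc(K)\subset V\times S(V)$ is the normal cycle and $\omega$ is a translation-invariant form of bidegree $(j,n-1-j)$. They are continuous in the Hausdorff metric, and they depend continuously on $\omega$ in the Fr\'echet topology of $\Val_j^\infty(V)$. The space $\Val_n^\infty(V)$ is spanned by the volume.

A family $\phi_E$ is \emph{smooth} if $E\mapsto g_E^*\phi_E\in\Val_j^\infty(E_0)$ is smooth for every local smooth choice of $g_E\in\OO(V)$ with $g_EE_0=E$.

\smallskip
(V2) \emph{Uniqueness} \cite{Klain,Schneider96}. If $j<n$ and $\phi\in\Val_j^\infty(V)$ vanishes on all subspaces of dimension $j+1$, then $\phi=0$. If $n=j+1$, a continuous function on $S(V)$ has integral zero against all surface area measures $S_j(K,\cdot)$ if and only if it is linear. The latter is a consequence of Minkowski's existence theorem \cite[Section~8.2]{Schneider14}.

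\smallskip
(V3) \emph{Lifting.} If $X\to Y$ is a continuous linear surjection of Fr\'echet spaces and $U\subset\R^k$ is open, then $C^\infty(U,X)\to C^\infty(U,Y)$ is onto. See \cite[Proposition~43.9, Theorems~44.1 and~50.1]{Treves}.

\smallskip
(V4) \emph{Alesker's filtration} \cite{AleskerI,AleskerII}. Let $M$ have dimension $m$. Let $\cW_j^\infty(M)$ consist of those $\phi\in\cV^\infty(M)$ for which $\phi(\gamma(tK))=O(t^j)$ as $t\to0^+$, for all local parametrizations $\gamma:(T_pM,0)\to(M,p)$ with $d\gamma_0=\mathrm{Id}$ and all convex bodies $K\subset T_pM$. For $\phi\in\cW_j^\infty(M)$, the limit $[\phi]_j(p)(K)=\lim t^{-j}\phi(\gamma(tK))$ defines a smooth section $p\mapsto[\phi]_j(p)\in\Val_j^\infty(T_pM)$, which vanishes exactly when $\phi\in\cW_{j+1}^\infty(M)$. Moreover, $\cW_{m+1}^\infty(M)=0$.

\smallskip
Let $\cH_s(V)$ be the Fr\'echet space of smooth fields of double forms of bidegree $(j,j)$ on $V\setminus\{0\}$ whose coefficients are positively homogeneous of degree $s$. Call a convex body $K$ \emph{smooth} if its boundary is smooth and positively curved. Such bodies are dense. The support function $h_K$ of a smooth body is smooth away from $0$, and the matrix $\wedge^j\nabla^2h_K$ of $j\times j$ minors of its Hessian lies in $\cH_{-j}(V)$. Diagonalizing the Hessian shows that it is strong.

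In these terms, (V1) says that for $j<n$ the elements of $\Val_j^\infty(V)$ are exactly the valuations given on smooth bodies by
\begin{equation}\label{eq:hessian}
K\mapsto\int_{S(V)}\langle A,\wedge^j\nabla^2h_K\rangle\,d\xi,\qquad A\in\cH_{j-n}(V),
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the bilinear Euclidean pairing. Indeed, use coordinates $(y,\xi)$ on $V\times(V\setminus\{0\})$. The forms $\omega$ in (V1) are precisely the restrictions to $V\times S(V)$ of the contractions with $\sum\xi_a\partial_{\xi_a}$ of the forms $\sum\pm A_{IJ}(\xi)\,dy_I\wedge d\xi_{J^c}$. With suitable signs, the map $\xi\mapsto(\nabla h_K(\xi),\xi)$ pulls the latter form back to $\langle A,\wedge^j\nabla^2h_K\rangle\,d\xi_1\wedge\dots\wedge d\xi_n$. This map respects the field $\sum\xi_a\partial_{\xi_a}$, and on $S(V)$ it parametrizes $\nc(K)$.

\section{Potentials of valuations}\label{sec:potentials}

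\subsection{Potentials and restrictions}\label{sec:restriction}
We use the Fourier transform $\widehat b(\xi)=\int b(x)e^{-2\pi\sqrt{-1}\langle x,\xi\rangle}dx$, applied coefficientwise. Fix $0\leq\psi\in C_c^\infty(0,\infty)$ with $\int_0^\infty\psi(t)\,dt/t=1$. For $B\in\cH_{-s}(V)$ with $0<s<n$, put $b(x)=\psi(|x|)B(x)$. Then $B$ is locally integrable and $B(x)=\int_0^\infty t^{-s}b(x/t)\,dt/t$. Testing against a Schwartz function and using Fubini's theorem, we get
\begin{equation}\label{eq:fourier}
\widehat B(\xi)=\int_0^\infty\widehat b(t\xi)\,t^{n-s-1}dt .
\end{equation}
So the Fourier transform maps $\cH_{-s}(V)$ continuously to $\cH_{s-n}(V)$. By Fourier inversion it is an isomorphism, as is well known.

Let $B\in\cH_{-j}(V)$. If $j<n$, define $\phi_B\in\Val_j^\infty(V)$ by taking $A=\widehat B$ in \eqref{eq:hessian}. By \eqref{eq:fourier} and polar coordinates, for smooth $K$,
\begin{equation}\label{eq:phiB}
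\phi_B(K)=\int_{S(V)}\langle\widehat B,\wedge^j\nabla^2h_K\rangle\,d\xi=\int_V\langle\widehat b,\wedge^j\nabla^2h_K\rangle\,d\xi .
\end{equation}
If $j=n$, put $\phi_B=\big(\int_{S(V)}B(x)(w;w)\,dx\big)\vol$, where $w$ is a unit $n$-vector. We call $B$ a \emph{potential} of $\phi_B$.

When $n=j+1$ and $|\xi|=1$, the Hessian of $h_K$ annihilates $\xi$. Hence $\wedge^j\nabla^2h_K(\xi)$ equals $*\xi\otimes*\xi$ times the density of $S_j(K,\cdot)$, where $*$ is the Hodge star. By continuity, for all convex bodies $K$,
\begin{equation}\label{eq:codegree}
\phi_B(K)=\int_{S(V)}f_B\,dS_j(K,\cdot),\qquad f_B(\xi)=\widehat B(\xi)(*\xi;*\xi)\qquad(n=j+1).
\end{equation}

\begin{Proposition}\label{prop:potential}
Every element of $\Val_j^\infty(V)$ has a strong potential. If $B\in\cH_{-j}(V)$ and $E\subset V$ is a subspace with $\dim E\geq j$, then $\phi_B|_E=\phi_{B|_E}$.
\end{Proposition}

\begin{proof}
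We may assume $j<n$. Potentials exist by \eqref{eq:hessian}, as the Fourier transform is onto. Since $\wedge^j\nabla^2h_K$ is strong, projecting the values of $B$ orthogonally onto the strong forms does not change $\phi_B$.

Suppose $\dim E>j$. Let $\pi$ be the orthogonal projection onto $E$, let $L\subset V$ be a smooth body, and put $K=\pi L$. Such $K$ are smooth in $E$ and dense among the bodies in $E$. For $0<\epsilon\leq1$ and $g_\epsilon=\pi+\epsilon(\mathrm{Id}-\pi)$, the body $g_\epsilon L$ is smooth, and the Hessian of its support function at $\xi$ is $g_\epsilon\nabla^2h_L(g_\epsilon\xi)g_\epsilon$. For $\pi\xi\neq0$ this is bounded by $C|\pi\xi|^{-1}$, and as $\epsilon\to0$ it tends to the Hessian of $h_K=h_L|_E$ at $\pi\xi$. The function $|\pi\xi|^{-j}|\widehat b(\xi)|$ is integrable because $j<\dim E$. Since $g_\epsilon L\to K$, dominated convergence in \eqref{eq:phiB} gives
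\[
\phi_B(K)=\int_E\Big\langle\int_{E^\perp}\widehat b(\xi+\zeta)|_E\,d\zeta,\ \wedge^j\nabla^2h_K(\xi)\Big\rangle\,d\xi .
\]
By the slice theorem for Schwartz functions, the inner integral is the Fourier transform on $E$ of $b|_E$. So the right-hand side is $\phi_{B|_E}(K)$.

Suppose $\dim E=j$. By the previous case we may assume $n=j+1$. Let $\nu$ be a unit normal of $E$ and $w=*\nu$. For $K\subset E$ we have $S_j(K,\cdot)=\vol_E(K)(\delta_\nu+\delta_{-\nu})$. By \eqref{eq:codegree}, \eqref{eq:fourier} and the slice theorem, $\phi_B|_E$ is $\vol_E$ times
\[
f_B(\nu)+f_B(-\nu)=\int_\R\widehat b(t\nu)(w;w)\,dt=\int_Eb(x)(w;w)\,dx=\int_{S(E)}B(x)(w;w)\,dx.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:family}
Let $r\geq j$, let $Z\subset\Gr_r(V)$ be a submanifold, and let $\phi_E\in\Val_j^\infty(E)$ depend smoothly on $E\in Z$. Then the $\phi_E$ have strong potentials $B_E$ such that $B_E(x)$ is jointly smooth in $E\in Z$ and $x\in E\setminus\{0\}$.
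\end{Lemma}

\begin{proof}
The map $B\mapsto\phi_B$ is linear and continuous, commutes with isometries, and is onto from the strong forms. So (V3) provides such $B_E$ locally on $Z$, and a partition of unity on $Z$ patches them together.
\end{proof}

\subsection{The double form of a valuation}
Assume now $j<n$. The operator
\[
\cD=ii'dd':\cH_{-j}(V)\to\cH_{-j}(V)
\]
commutes with restriction to subspaces. It detects the potentials of the zero valuation.

\begin{Lemma}\label{lem:kernel}
We have $\phi_B=0$ if and only if $\cD B(x)(u;u)=0$ for all $x\neq0$ and $u\in V^j$.
\end{Lemma}

\begin{proof}
Each of the two conditions holds on $V$ if and only if it holds on all subspaces of dimension $j+1$. For the first this follows from Proposition~\ref{prop:potential} and (V2), and for the second it is clear. So let $n=j+1$.

Write $B=\sum B_{ab}\,{*e_a}\otimes{*e_b}$, and consider the distribution $G=\sum\partial_a\partial_bB_{ab}$ on $V$. Then
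\[
\cD B(x)(u;u)=G(x)\det(x,u_1,\dots,u_j)^2\quad(x\neq0),\qquad \widehat G=-4\pi^2f_B .
\]
Thus the second condition says that $G$ is supported at the origin, that is, $f_B$ is a polynomial. As $f_B$ is homogeneous of degree $1$, this means that $f_B$ is linear. By \eqref{eq:codegree} and (V2), this is equivalent to $\phi_B=0$.
\end{proof}

Define
\[
\cQ(V)=\{Q\in\cH_{-j}(V):\ Q\text{ is strong},\ dQ=0,\ i'Q=0\}.
\]
By symmetry, every $Q\in\cQ(V)$ also satisfies $d'Q=0$ and $iQ=0$.

\begin{Proposition}\label{prop:form}
Setting $Q_\phi=\cD B$, where $B$ is any strong potential of $\phi$, defines an injective linear map $\Val_j^\infty(V)\to\cQ(V)$. It commutes with restriction to subspaces of dimension greater than $j$, and it is onto if $n\geq j+2$.
\end{Proposition}

\begin{proof}
If $B$ is strong, then so is $\cD B$ by Lemma~\ref{lem:strong}(ii). Lemmas~\ref{lem:kernel} and~\ref{lem:strong}(i) now show that $\phi\mapsto Q_\phi$ is well defined and injective. It commutes with restriction by Proposition~\ref{prop:potential}.

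Clearly $i'Q_\phi=0$. To see that $dQ_\phi=0$, put $\theta=i'dd'B$. As $dd'B$ is strong and $d$-closed, Lemma~\ref{lem:strong}(ii) gives $d\theta=0$. In the first factor, $\theta$ is a $(j+1)$-form with coefficients homogeneous of degree $-j-1$, so it is invariant under dilations. Cartan's formula yields $dQ_\phi=di\theta=-id\theta=0$.

Now let $n\geq j+2$ and $Q\in\cQ(V)$. In the first factor, $Q$ is a closed, dilation-invariant $j$-form with $iQ=0$. It is therefore the radial pullback of a closed $\wedge^jV^*$-valued $j$-form on $S(V)$. Since $H^j(S^{n-1})=0$, we have $Q=d\eta$ with $\eta$ also pulled back from the sphere. Put
\[
\rho=\log|x|,\qquad B=d\rho\wedge\eta\in\cH_{-j}(V),
\]
the product being taken in the first factor. Then $dB=-d\rho\wedge Q$, and $d'Q=0$ gives
\[
dd'B=-\sum_{a,b}\partial_a\partial_b\rho\ (e_a\otimes e_b)\wedge Q,
\]
where $e_a$ and $e_b$ multiply the first and second factor. Using $iQ=i'Q=0$, we obtain
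\[
\cD B=-\sum_{a,b}x_ax_b\,\partial_a\partial_b\rho\cdot Q=Q .
\]
Let $\phi=\phi_B$, and let $B_0$ be a strong potential of $\phi$. By Lemma~\ref{lem:kernel} applied to $B-B_0$, the strong forms $Q$ and $Q_\phi$ agree on all pairs $(u;u)$. Hence $Q=Q_\phi$.
\end{proof}

\section{Extension from the full grassmannian}\label{sec:full}

\subsection{Recognizing double forms}
For $u=(u_1,\dots,u_j)\in V^j$ and a real $j\times j$ matrix $g$, let $ug\in V^j$ have the entries $\sum_ag_{ab}u_a$, $b=1,\dots,j$.

\begin{Lemma}\label{lem:quadratic}
Let $q:V^j\to\C$ satisfy $q(ug)=(\det g)^2q(u)$ for all $u$ and $g$. Suppose that for any fixed $u_2,\dots,u_j$, the function $u_1\mapsto q(u)$ restricts to a quadratic form on every $2$-plane. Then $q(u)=P(u;u)$ for a strong form $P$ of bidegree $(j,j)$.
\end{Lemma}

\begin{proof}
Let $f:V\to\C$ be quadratic on every $2$-plane, and put $\beta(v,w)=\frac14(f(v+w)-f(v-w))$. Then $\beta$ is symmetric, $\beta(v,v)=f(v)$, and $\beta(tv,w)=t\beta(v,w)$. The parallelogram law gives $\beta(v,w)+\beta(v',w)=2\beta(\frac{v+v'}2,w)$. So $\beta$ is bilinear and $f$ is a quadratic form on $V$.

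As $q$ is symmetric, it is thus a quadratic form in each argument. Every quadratic form $f$ can be written as $\sum_\nu f(v_\nu)p_\nu$, with finitely many vectors $v_\nu$ and polynomials $p_\nu$ that do not depend on $f$. Applying this to each argument in turn shows that $q$ is a polynomial, homogeneous of degree $2j$.

Let $\nabla_b$ be the gradient in the $b$-th argument, and consider the constant double form
\[
P_0=\big((\nabla_1\wedge\dots\wedge\nabla_j)\otimes(\nabla_1\wedge\dots\wedge\nabla_j)\big)q .
\]
It is a linear combination of the coefficients of the polynomial map $w\mapsto(w_1\wedge\dots\wedge w_j)^{\otimes2}$. This map has strong values, so $P_0$ is strong. By the chain rule,
\[
P_0(u;u)=\det\big(\langle u_a,\nabla_b\rangle\big)^2q=\det\Big(\frac{\partial}{\partial g_{ab}}\Big)^2q(ug)=c\,q(u),\qquad c=\det\Big(\frac{\partial}{\partial g_{ab}}\Big)^2(\det g)^2 .
\]
Here $c>0$, since $p(\partial)p=\sum\alpha!\,p_\alpha^2$ for any real homogeneous polynomial $p=\sum p_\alpha g^\alpha$. Take $P=P_0/c$.
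\end{proof}

\subsection{Proof of Theorem~\ref{thm:whitney}}
Let $V=\R^n$, and write $Q_E=Q_{\phi_E}\in\cQ(E)$. We glue the $Q_E$ to an element of $\cQ(V)$.

\smallskip
\emph{Step 1: gluing at a point.} For $x\neq0$ and $u\in V^j$, put
\[
q_x(u)=Q_E(x)(u;u),\qquad\text{where } E\in\Gr_r(V)\text{ contains }x,u_1,\dots,u_j .
\]
This does not depend on $E$. Indeed, if $x,u_1,\dots,u_j$ are linearly dependent, the value is $0$ because $i'Q_E=0$. Otherwise they span a subspace $F$ of dimension $j+1$. By Proposition~\ref{prop:form} the value then depends only on $\phi_E|_F$, which is independent of $E$ by hypothesis.

Since $r\geq j+2$, one subspace $E$ contains $x,u_2,\dots,u_j$ together with any given $2$-plane. So Lemma~\ref{lem:quadratic} applies to $q_x$ and yields a strong form $Q(x)$ with $Q(x)(u;u)=q_x(u)$. By Lemma~\ref{lem:strong}(i), $Q$ is homogeneous of degree $-j$ in $x$, and
\begin{equation}\label{eq:glued}
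Q|_E=Q_E\qquad\text{for all }E\in\Gr_r(V).
\end{equation}

\emph{Step 2: smoothness.} Fix $x_0\neq0$. The tuples $u$ for which $x_0,u_1,\dots,u_j$ are independent are dense in $V^j$. By Lemma~\ref{lem:strong}(i), finitely many of the corresponding functionals $P\mapsto P(u;u)$ are coordinates on the space of strong forms. For such $u$ and for $x$ near $x_0$, choose $E(x)\in\Gr_r(V)$ containing $x,u_1,\dots,u_j$ and depending smoothly on $x$. With $B_E$ as in Lemma~\ref{lem:family}, the function $Q(x)(u;u)=\cD B_{E(x)}(x)(u;u)$ is smooth. Hence $Q$ is smooth.

\smallskip
\emph{Step 3: the differential equations.} By Lemma~\ref{lem:strong}(ii), the forms $dQ$ and $i'Q$ are strong. They are therefore determined by the values
\[
dQ(x)(u_1,\dots,u_{j+1};u_1,\dots,u_j)\qquad\text{and}\qquad i'Q(x)(u_1,\dots,u_j;u_1,\dots,u_{j-1}).
\]
Each value involves at most $j+2$ vectors, counting $x$. It can thus be computed inside some $E\in\Gr_r(V)$, where it vanishes by \eqref{eq:glued}. So $Q\in\cQ(V)$.

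\smallskip
By Proposition~\ref{prop:form}, $Q=Q_\phi$ for some $\phi\in\Val_j^\infty(V)$. For every $E$ we have $Q_{\phi|_E}=Q|_E=Q_{\phi_E}$, and hence $\phi|_E=\phi_E$. \qed

\section{Extension from compact submanifolds and the Nash theorem}\label{sec:nash}

\begin{proof}[Proof of Theorem~\ref{thm:submanifold}]
Choose potentials $B_E$ as in Lemma~\ref{lem:family}, and regard their values as double forms on $\R^n$ by means of the orthogonal projection onto $E$. By hypothesis, $\bigcup_{E\in Z}S(E)$ is a compact submanifold of $S^{n-1}$ on which the $B_E$ together define a smooth function. Extend this function smoothly to $S^{n-1}$, and then homogeneously to $B\in\cH_{-j}(\R^n)$. Then $B|_E=B_E$, so $\phi_B|_E=\phi_E$ by Proposition~\ref{prop:potential}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
We may assume that $m=\dim M\geq1$ and $M\subset\R^k$. Put
\[
e(p)=(p,\,pp^{\mathsf T})\in V:=\R^k\oplus\R^{k\times k}.
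\]
For $0\neq v\in T_pM$ we have $de_p(v)=(v,T)$ with $T=vp^{\mathsf T}+pv^{\mathsf T}$, and
\[
p=R(v,T):=\frac{Tv}{|v|^2}-\frac{\langle Tv,v\rangle}{2|v|^4}\,v .
\]
Thus $de$ has a smooth left inverse on the nonzero tangent vectors. It therefore embeds the unit tangent bundle of $e(M)$ in $S(V)$, and the map $p\mapsto E_p=de_p(T_pM)$ is injective. The latter map is also an immersion: for $0\neq z\in E_{p_0}$, applying $R$ to the orthogonal projection of $z$ onto $E_p$ recovers $p$ near $p_0$. Hence $Z=\{E_p:p\in M\}$ is a perfectly self-avoiding compact submanifold of $\Gr_m(V)$. We identify $T_pM$ with $E_p$.

Let $\Phi\in\Val_j^\infty(V)$. In the notation of (V4), $t^{-j}e^*\Phi(\gamma(tK))=\Phi(e_t(K))$, where the embeddings $e_t(y)=t^{-1}(e(\gamma(ty))-e(p))$ converge to $de_p$ in $C^\infty$. The normal cycles of $e_t(K)$ then converge as well. So $e^*\Phi\in\cW_j^\infty(M)$ and $[e^*\Phi]_j(p)=\Phi|_{E_p}$. As $\Val_0^\infty(V)=\Span\{\chi\}$ and $e^*\chi=\chi$, it remains to show that every element of $\cW_1^\infty(M)$ is a restriction.

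Let $\phi\in\cW_j^\infty(M)$ with $1\leq j\leq m$. Theorem~\ref{thm:submanifold} gives $\Phi_j\in\Val_j^\infty(V)$ with $\Phi_j|_{E_p}=[\phi]_j(p)$ for all $p$, so that $\phi-e^*\Phi_j\in\cW_{j+1}^\infty(M)$. Apply this for $j=1,\dots,m$ in turn. Since $\cW_{m+1}^\infty(M)=0$, every $\phi\in\cW_1^\infty(M)$ has the form $e^*(\Phi_1+\dots+\Phi_m)$.
\end{proof}

\end{document}
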